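# A short proof of the central limit theorem for overlaps in the Ghatak–Sherrington model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Wu proved that, at high temperature, all mixed moments of the rescaled overlaps and self-overlaps of the Ghatak–Sherrington model converge at rate $N^{-1/2}$ to those of an explicit Gaussian array. We give a short self-contained proof. One cavity identity yields both the moment bounds and a linear equation for the moments. We solve this equation for any number of replicas at once, using the fact that the sum in the cavity formula is exactly a sum over "zero replicas". The solution is the Gaussian integration by parts formula.

## 1. The theorem and its background

Let $\mu$ be a probability measure on $[-S,S]$ and let $(g_{ij})$ be independent standard Gaussians. Consider the Gibbs measure proportional to
$$
\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j\le N}g_{ij}\sigma_i\sigma_j\Big)\,\mu^{\otimes N}(d\sigma).
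$$
The Ghatak–Sherrington (GS) model [GS] is the case $\mu(\{s\})\propto\exp(Ds^2+hs)$ on $\{0,\pm1,\dots,\pm S\}$. Let $\sigma^1,\sigma^2,\dots$ be independent samples (replicas) from the Gibbs measure, let $R_{ab}=N^{-1}\sum_i\sigma_i^a\sigma_i^b$, and let $\nu$ denote the average over replicas and disorder. **Throughout, $0\le\beta S^2\le 1/6$.**

### The one-site model

Given $(p,q)\in[0,S^2]^2$, let $z$ be a standard Gaussian. Conditionally on $z$, let $\varepsilon_1,\varepsilon_2,\dots$ be independent with law proportional to
$$
\exp\big(\beta\sqrt q\,z\,\varepsilon+\tfrac12\beta^2(p-q)\varepsilon^2\big)\,\mu(d\varepsilon).
$$
Put $m_j=\mathbb E[\varepsilon_1^j\mid z]$. By Brouwer's theorem we can choose $(p,q)$ with $p=\mathbb Em_2$ and $q=\mathbb Em_1^2$. Set $Q_{aa}=p$, $Q_{ab}=q$ for $a\ne b$, and
$$
X_{ab}=\sqrt N\,(R_{ab}-Q_{ab}),\qquad \varphi_{ab}=\varepsilon_a\varepsilon_b-Q_{ab},\qquad \Gamma_{ab,cd}=\mathbb E\,\varphi_{ab}\varphi_{cd}.
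$$
The choice of $(p,q)$ says that $\mathbb E\varphi_{ab}=0$.

### The limiting covariance

For distinct $a,b\ge1$, define
$$
\xi_{ab}=(\varepsilon_a-m_1)(\varepsilon_b-m_1),\qquad
\zeta_a=\begin{pmatrix}m_1(\varepsilon_a-m_1)\\ \varepsilon_a^2-m_2\end{pmatrix},\qquad
\zeta_0=\begin{pmatrix}(m_1^2-q)/2\\ m_2-p\end{pmatrix}.
$$
Let $A=\mathbb E\xi_{12}^2$, $\Gamma_1=\mathbb E\zeta_1\zeta_1^\top=(\gamma_{ij})$ and $\Gamma_0=\mathbb E\zeta_0\zeta_0^\top$. Put
$$
\kappa=\frac1{1-\beta^2A},\qquad J=\operatorname{diag}(\kappa,1),\qquad P=\operatorname{diag}(-2,\tfrac12),\qquad L=J^{-1}-\beta^2\Gamma_1P .
$$
Since $A,\gamma_{22}\le S^4$ and $\gamma_{11}\ge0$,
$$
\det L=(1-\beta^2A+2\beta^2\gamma_{11})(1-\tfrac12\beta^2\gamma_{22})+\beta^4\gamma_{12}^2\ \ge\ (1-\beta^2S^4)^2>0. \tag{1}
$$
With $e_1,e_2$ the standard basis of $\mathbb R^2$, let
$$
\Sigma_1=L^{-1}\Gamma_1J,\qquad
\Sigma_0=L^{-1}\Gamma_0L^{-\top}+\frac{\beta^2}{\kappa}(\Sigma_1e_1)(\Sigma_1e_1)^\top. \tag{2}
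$$
Both matrices are symmetric. For $\Sigma_1$ this follows from $L\Sigma_1L^\top=\Gamma_1-\beta^2\Gamma_1JP\Gamma_1$. Finally, with $j=|\{a,b\}\cap\{c,d\}|$, define
$$
C_{ab,cd}=\begin{cases}
\kappa A\,\mathbf 1_{j=2}+j(\Sigma_1)_{11}+4(\Sigma_0)_{11}&\text{if } a\ne b\text{ and } c\ne d,\\
j(\Sigma_1)_{22}+(\Sigma_0)_{22}&\text{if } a=b\text{ and } c=d,\\
j(\Sigma_1)_{12}+2(\Sigma_0)_{12}&\text{otherwise.}
\end{cases} \tag{3}
$$

**Theorem.** *The kernel $C$ is the covariance of a centred Gaussian array $\eta$. For every $n$ and every polynomial $F$ in the entries indexed by $a\le b\le n$,*
$$
\nu(F(X))=\mathbb EF(\eta)+O(N^{-1/2}),
$$
*where the implied constant depends only on $F$ and $S$.*

For the GS model and monomials $F$, this is the main theorem of Sheng and Wu [SW]. Section 6 matches the constants.

### Previous work

The only earlier proof for the GS model that I know is that of [SW], which extends Talagrand's proof for the Sherrington–Kirkpatrick (SK) model [T, §§1.8–1.10]. It splits the overlaps into five families of random variables and removes these from a mixed moment in three successive inductions. Each family needs its own cavity computation, done by enumerating pairs of replicas. Two of the inductions involve coupled recursions whose compatibility must be checked. The moment bounds are imported from earlier work.

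For the SK model, the zero-field case is treated in [CN]. With a field, Guerra and Toninelli [GT] derive a closed linear system for the characteristic function and for auxiliary averages involving new replicas. They sketch the computation and do not write down the matrix of the system. They handle its possible singularities by a continuity argument, take the covariance from [G], and state no rate. Recently, Kusuoka and Nakajima [KN] proved the central limit theorem for a single SK overlap in the whole strict de Almeida–Thouless region. In these works the self-overlap is constant.

### What is new

The main contribution is the proof. As in [GT], we aim for a single linear system. The new step is to identify its operator as a zero-replica sum, so that it can be computed by one ordinary covariance calculation (Lemma 3). The operator is triangular, and its diagonal blocks do not depend on $n$. This gives invertibility for all $n$ at a fixed temperature, hence the rate, and all seven covariance constants. There is no enumeration of replica pairs and no compatibility condition. The only induction is the usual one for Gaussian moments.

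The proof also gives the closed form (2), an explicit temperature range, arbitrary bounded spins, uniformity in $h$ and $D$, and the rate $N^{-1}$ for even moments.

The interpolation and the absorption argument for moments come from Talagrand's cavity method [T, §1.6], adapted to the GS model in [AC]. The coordinates in Section 4 are deterministic counterparts of the variables in [T, SW]. The zero-replica calculation is modelled on the stability analysis of de Almeida and Thouless [AT]. No result from these sources is assumed.

## 2. The cavity identity

For a symmetric array $x=(x_{ab})_{a,b\ge1}$, put
$$
\tau_n(x)=\sum_{a,b\le n}x_{ab}-2n\sum_{a\le n}x_{a,n+1}-n\,x_{n+1,n+1}+n(n+1)\,x_{n+1,n+2}.
$$
Take $z$ independent of $(g_{ij})$. For $t\in[0,1]$, define $\nu_t$ like $\nu$, using the Hamiltonian
$$
H_t(\sigma)=\frac{\beta}{\sqrt N}\sum_{i<j<N}g_{ij}\sigma_i\sigma_j
+\beta\sigma_N\Big(\sqrt{\tfrac tN}\sum_{i<N}g_{iN}\sigma_i+\sqrt{(1-t)q}\,z\Big)
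+\frac{1-t}2\beta^2(p-q)\sigma_N^2 .
$$
Inside $\nu_t$ we write
$$
\varepsilon_a=\sigma_N^a,\qquad Y_{ab}=X_{ab}-\frac{\varepsilon_a\varepsilon_b}{\sqrt N},\qquad W_{ab}=\varepsilon_a\varepsilon_bY_{ab}.
$$
Then $\nu_1=\nu$, and $Y$ depends only on the first $N-1$ sites. Under $\nu_0$, the sequence $(\varepsilon_a)$ is independent of $Y$ and has the one-site law, which justifies the notation.

**Lemma 1.** *For a bounded function $f$ of $n$ replicas and $0<t<1$,*
$$
\frac{d}{dt}\nu_t(f)=\frac{\beta^2}{2\sqrt N}\,\nu_t\big(f\,\tau_n(W)\big). \tag{4}
$$
*Consequently, if $a,b\le n$ and the polynomial $F$ involves only replicas $1,\dots,n$, then*
$$
\nu\big(X_{ab}F(X)\big)=\sqrt N\,\nu\big(\varphi_{ab}\,[F(X)-F(Y)]\big)
+\frac{\beta^2}{2}\int_0^1\nu_t\big(\varphi_{ab}F(Y)\,\tau_n(W)\big)\,dt. \tag{5}
$$

*Proof.* Differentiation gives
$$
\frac d{dt}\nu_t(f)=\sum_{a\le n}\nu_t\big(f\dot H_t(\sigma^a)\big)-n\,\nu_t\big(f\dot H_t(\sigma^{n+1})\big).
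$$
For fixed configurations, $\dot H_t(\sigma^a)$ has mean $-\frac12\beta^2(p-q)\varepsilon_a^2$, and its covariance with $H_t(\sigma^b)$ is
$$
w_{ab}=\frac{\beta^2}2\varepsilon_a\varepsilon_b\Big(\frac1N\sum_{i<N}\sigma^a_i\sigma^b_i-q\Big).
$$
In an average over $k$ replicas, Gaussian integration by parts replaces the centred part of $\dot H_t(\sigma^a)$ by $\sum_{b\le k}w_{ab}-k\,w_{a,k+1}$. Use $k=n$ for $a\le n$ and $k=n+1$ for $a=n+1$. The total is $\nu_t(f\tau_n(w))$. The means enter with the same coefficients as the diagonal entries in $\tau_n$, so they change $q$ to $p$ on the diagonal. This proves (4).

By symmetry between sites, $\nu(X_{ab}F(X))=\sqrt N\,\nu(\varphi_{ab}F(X))$. Also $\nu_0(\varphi_{ab}F(Y))=0$ by independence. Integrating (4) with $f=\varphi_{ab}F(Y)$ gives (5). ∎

## 3. Moment bounds

**Lemma 2.** *For every even $r\ge2$, the moments $\nu(X_{ab}^r)$ and $\nu_t(Y_{ab}^r)$ are bounded by a constant depending only on $r$ and $S$. For all polynomials $g$ and $F$, uniformly in $t$,*
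$$
\nu_t\big(g(\varepsilon)F(Y)\big)=\mathbb Eg(\varepsilon)\;\nu(F(X))+O(N^{-1/2}). \tag{6}
$$

*Proof.* Put $\delta=20\beta^2S^4\le5/9$, so that $\delta\exp(\delta)<0.97$. We have
$$
|\varphi_{ab}|\le2S^2,\qquad |X_{ab}-Y_{ab}|\le S^2/\sqrt N,\qquad |W_{ab}|\le2S^4\sqrt N.
$$
The absolute values of the coefficients of $\tau_2$ sum to $20$. For a nonnegative function $f$ of two replicas, (4) therefore gives $|\frac d{dt}\nu_t(f)|\le\delta\nu_t(f)$, and hence $\nu_t(f)\le\exp(\delta)\nu(f)$.

Let $\lambda=\max\{\nu(X_{11}^r),\nu(X_{12}^r)\}^{1/r}$. By symmetry between replicas, for all $c,d$,
$$
\nu_t(Y_{cd}^r)\le\exp(\delta)(\lambda+S^2)^r.
$$
Apply (5) with $n=2$ and $F(X)=X_{ab}^{r-1}$, where $ab\in\{11,12\}$ attains the maximum. The mean value theorem for the first term and Hölder's inequality for both terms give
$$
\lambda^r\le 2rS^4(\lambda+S^2)^{r-2}+\delta\exp(\delta)(\lambda+S^2)^r .
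$$
Since $\delta\exp(\delta)<0.97$, this bounds $\lambda$ in terms of $r$ and $S$.

It now follows from (4) that $\nu_t(g(\varepsilon)F(Y))$ is within $O(N^{-1/2})$ of its value at $t=0$, which is $\mathbb Eg(\varepsilon)\,\nu_0(F(Y))$. The case $g=1$ and the mean value theorem give
$$
\nu_0(F(Y))=\nu(F(Y))+O(N^{-1/2})=\nu(F(X))+O(N^{-1/2}).
$$
This proves (6). ∎

In particular, $\nu(R_{11})\to p$ and $\nu(R_{12})\to q$, so the fixed point $(p,q)$ is unique.

## 4. Summing over zero replicas

Let $\mathcal V_n$ be the space of symmetric real arrays $(x_{ab})_{a,b\ge1}$ that are invariant under all permutations of the labels fixing $1,\dots,n$. Every entry of such an array equals one with $a,b\le n+2$, so $\mathcal V_n$ is finite-dimensional. We give it the maximum norm.

For $x\in\mathcal V_n$ and $k\ge n$,
$$
\sum_{a,b\le k}x_{ab}=\sum_{a,b\le n}x_{ab}+2(k-n)\sum_{a\le n}x_{a,n+1}+(k-n)\,x_{n+1,n+1}+(k-n)(k-n-1)\,x_{n+1,n+2}.
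$$
Comparing with the definition of $\tau_n$ gives the key observation:

> For $x\in\mathcal V_n$, the sum $\sum_{a,b\le k}x_{ab}$ agrees with a polynomial in $k$ for large $k$, and $\tau_n(x)$ is the value of this polynomial at $k=0$.

Thus $\tau_n(x)$ is the same for all $n$ such that $x\in\mathcal V_n$, and we call it $\tau(x)$. For $x\in\mathcal V_n$, the array $(\Gamma_{ab,cd}\,x_{cd})_{c,d}$ lies in $\mathcal V_{\max(n,a,b)}$. We may therefore define
$$
(Kx)_{ab}=\tfrac12\,\tau\big((\Gamma_{ab,cd}\,x_{cd})_{c,d}\big),\qquad Tx=x-\beta^2Kx.
$$
We write $\Gamma_{\cdot,cd}$ and $C_{\cdot,cd}$ for the arrays obtained by fixing the second pair of labels. They belong to $\mathcal V_n$ when $c,d\le n$.

**Lemma 3.** *The operator $T$ is a bijection of $\mathcal V_n$, and $\|T^{-1}\|$ is bounded in terms of $n$ and $S$. Moreover, $TC_{\cdot,cd}=\Gamma_{\cdot,cd}$ for $c,d\le n$.*

*Proof.* **Coordinates.** Given numbers $u_{ab}=u_{ba}$ for $a\ne b$ and vectors $y_0,y_1,\ldots\in\mathbb R^2$, let $[u,y]$ be the array
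$$
[u,y]_{ab}=u_{ab}+e_1\cdot(y_a+y_b+2y_0)\quad(a\ne b),\qquad [u,y]_{aa}=e_2\cdot(y_a+y_0).
$$
Every $x\in\mathcal V_n$ is uniquely of this form with $u_{ab}=0$ for $\max(a,b)>n$ and $y_a=0$ for $a>n$. Indeed, $x_{n+1,n+2}$ and $x_{n+1,n+1}$ determine $y_0$, then $x_{a,n+1}$ and $x_{aa}$ determine $y_a$, and then $x_{ab}$ determines $u_{ab}$. We call these the coordinates of $x$.

Direct substitution gives $\varphi=[\xi,\zeta]$, which is Hoeffding's decomposition of $\varphi$. The variables $\xi_{ab}$ ($a<b$) and the vectors $\zeta_a$ ($a\ge0$) are centred and pairwise uncorrelated, because the $\varepsilon_a$ are independent given $z$. Hence $\Gamma$ is given by (3) with $(A,\Gamma_1,\Gamma_0)$ in place of $(\kappa A,\Sigma_1,\Sigma_0)$.

**Computation of $T$.** Let $x\in\mathcal V_n$ have coordinates $(u,y)$, and take $k\ge\max(n,a,b)$. Then
$$
\frac12\sum_{c,d\le k}x_{cd}\varphi_{cd}=\sum_{c<d\le k}x_{cd}\,\xi_{cd}+\sum_{c=0}^k\ell_c\cdot\zeta_c,
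$$
where
$$
\ell_c=\Big(\sum_{d\le k,\,d\ne c}x_{cd},\ \tfrac12x_{cc}\Big)^{\!\top}\quad(1\le c\le k),\qquad \ell_0=\sum_{c=1}^k\ell_c .
$$
Take the covariance with $\varphi_{ab}$. By orthogonality,
$$
\frac12\sum_{c,d\le k}\Gamma_{ab,cd}\,x_{cd}=[Ax,\tilde y]_{ab},\qquad \tilde y_c=\Gamma_1\ell_c\ \ (c\ge1),\qquad \tilde y_0=\Gamma_0\ell_0. \tag{7}
$$
Put $v_c=e_1\cdot y_c$, $V=\sum_{c=1}^nv_c$ and $U_c=\sum_{d\ne c}u_{cd}$. The first entry of $\ell_c$ is $U_c+V+(k-2)v_c+2(k-1)v_0$. Therefore
$$
\ell_c=(U_c+V)e_1+P(y_c+y_0)+k(v_c+2v_0)e_1\qquad(c\ge1),
$$
$$
\ell_0=\sum_{c=1}^n(U_ce_1+Py_c)+k\big(Py_0+2(V+kv_0)e_1\big).
$$
Substituting these polynomials in (7) and setting $k=0$ gives $Kx$.

To read off its coordinates, write $Ax_{ab}=Au_{ab}+A(v_a+v_b+2v_0)$, and absorb the last term by adding $Av_ce_1$ to $\tilde y_c$ for every $c\ge0$. Then move the common term $\Gamma_1(Ve_1+Py_0)$ from the vectors $\tilde y_c$, $c\ge1$, to $\tilde y_0$. Neither step changes the array. Since $Ly_c=y_c-\beta^2(Av_ce_1+\Gamma_1Py_c)$, we find that $T$ acts on coordinates by
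$$
\begin{aligned}
u_{ab}&\longmapsto \kappa^{-1}u_{ab},\\
y_a&\longmapsto Ly_a-\beta^2U_a\Gamma_1e_1\qquad(a\ge1),\\
y_0&\longmapsto Ly_0-\beta^2\sum_{c=1}^n\big(\Gamma_1e_1e_1^\top y_c+\Gamma_0(U_ce_1+Py_c)\big).
\end{aligned} \tag{8}
$$
This map preserves $\mathcal V_n$ and is block triangular, with diagonal blocks $\kappa^{-1}$ and $L$. Its coefficients are bounded in terms of $n$ and $S$. Together with (1) and $\kappa^{-1}\ge35/36$, this proves the first assertion.

**The covariance.** By symmetry it suffices to treat $cd=11$ and $cd=12$. The coordinates are as follows, with all others zero:
$$
\begin{aligned}
C_{\cdot,11}&:\quad y_1=\Sigma_1e_2,\quad y_0=\Sigma_0e_2;\\
C_{\cdot,12}&:\quad u_{12}=\kappa A,\quad y_1=y_2=\Sigma_1e_1,\quad y_0=2\Sigma_0e_1.
\end{aligned}
$$
The same holds for $\Gamma$ with $(A,\Gamma_1,\Gamma_0)$. By (8) and $1+\beta^2\kappa A=\kappa$, the required equations are the columns of
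$$
L\Sigma_1=\Gamma_1J,\qquad L\Sigma_0=\Gamma_0(J+\beta^2P\Sigma_1)+\beta^2\Gamma_1e_1e_1^\top\Sigma_1. \tag{9}
$$
The first identity is the definition of $\Sigma_1$. It gives $L\Sigma_1e_1=\kappa\Gamma_1e_1$ and $L(J+\beta^2\Sigma_1P)=I$, so that $L^{-\top}=J+\beta^2P\Sigma_1$. Multiplying the definition of $\Sigma_0$ by $L$ now gives the second identity. ∎

## 5. Proof of the theorem

Fix a polynomial $F$ in the entries indexed by $c\le d\le n$, and let
$$
x_{ab}=\nu\big(X_{ab}F(X)\big)\qquad(a,b\ge1).
$$
By symmetry between replicas, $x\in\mathcal V_n$. For $a,b\le n+2$, apply (5) with $n+2$ in place of $n$.

By Taylor's formula and the moment bounds, the first term on the right of (5) is
$$
\sum_{c\le d\le n}\nu\big(\varphi_{ab}\,\varepsilon_c\varepsilon_d\,\partial_{cd}F(Y)\big)+O(N^{-1/2}).
$$
Since $\mathbb E[\varphi_{ab}\varepsilon_c\varepsilon_d]=\Gamma_{ab,cd}$, estimate (6) turns each summand into $\Gamma_{ab,cd}\,\nu(\partial_{cd}F(X))+O(N^{-1/2})$. The same estimate gives
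$$
\nu_t\big(\varphi_{ab}F(Y)W_{cd}\big)=\Gamma_{ab,cd}\,x_{cd}+O(N^{-1/2}),
$$
so the second term on the right of (5) is $\beta^2(Kx)_{ab}+O(N^{-1/2})$. Thus, in $\mathcal V_n$,
$$
Tx=\sum_{c\le d\le n}\nu\big(\partial_{cd}F(X)\big)\,\Gamma_{\cdot,cd}+O(N^{-1/2}).
$$
Applying $T^{-1}$ and Lemma 3 yields
$$
\nu\big(X_{ab}F(X)\big)=\sum_{c\le d\le n}C_{ab,cd}\;\nu\big(\partial_{cd}F(X)\big)+O(N^{-1/2}). \tag{10}
$$

Taking $F(X)=X_{cd}$ shows that $C_{ab,cd}=\lim_N\nu(X_{ab}X_{cd})$. Hence $C$ is positive semidefinite and $\eta$ exists. By Gaussian integration by parts, $\eta$ satisfies (10) with no error term. Every nonconstant monomial has the form $X_{ab}F(X)$, and the right side of (10) involves only polynomials of lower degree. The theorem follows by induction on the degree. ∎

## 6. Complements

Nothing in this section is needed for the proof above.

### The constants of Sheng and Wu

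The centring constants in [SW] are the limits of $\nu(R_{11})$ and $\nu(R_{12})$, so they are our $p$ and $q$. Their $A$ is our $A$. Write $D'$ for the one-site constant that they call $D$. Their other one-site constants are given by
$$
\Gamma_1=\begin{pmatrix}G&E\\E&D'\end{pmatrix},\qquad
\Gamma_0=\begin{pmatrix}I_3/4&I_5/2\\I_5/2&K_4\end{pmatrix},\qquad
L=\begin{pmatrix}M_1&-\beta^2E/2\\2\beta^2E&M_2\end{pmatrix},
$$
together with $K_3=I_5$, $M_3=1/\kappa$ and $M=\det L$.

Their seven covariance constants are written for the unscaled overlaps, so we multiply them by $N$. Then $A_2^2=\kappa A$, and
$$
\Sigma_1=\frac1M\begin{pmatrix}\kappa(GM_2+\beta^2E^2/2)&E\\E&D'M_1-2\beta^2E^2\end{pmatrix}
=\begin{pmatrix}A_1^2&C_1^2\\C_1^2&B_1^2\end{pmatrix}.
$$
Put $A_0^2=4(\Sigma_0)_{11}$, $C_0^2=2(\Sigma_0)_{12}$ and $B_0^2=(\Sigma_0)_{22}$. Multiplying the second identity in (9) on both sides by $\operatorname{diag}(2,1)$ gives
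$$
\begin{pmatrix}M_1&-\beta^2E\\ \beta^2E&M_2\end{pmatrix}
\begin{pmatrix}A_0^2&C_0^2\\C_0^2&B_0^2\end{pmatrix}
=\begin{pmatrix}\kappa I_3&I_5\\ \kappa I_5&K_4\end{pmatrix}
+\beta^2\begin{pmatrix}2G-I_3&I_5/2\\E-I_5&K_4/2\end{pmatrix}
\begin{pmatrix}2A_1^2&C_1^2\\2C_1^2&B_1^2\end{pmatrix}.
$$
These are exactly the four second-moment equations from which [SW] obtain $A_0^2,B_0^2,C_0^2$, and they have a unique solution. So (3) is their covariance. Their theorem follows with $\beta'=\min\{\tilde\beta,\,1/(6S^2)\}$, where $\tilde\beta$ is the threshold from [AC] that appears in their statement.

Two misprints in [SW] matter for this comparison. The letters $p$ and $q$ are interchanged in their definition of $Q_{k,l}$. In their final formula for $C_0^2$, the term $\beta^2EK_4$ in the coefficient of $B_1^2$ should carry a factor $\frac12$, as it does in the preceding line of their derivation.

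### Even moments converge at rate $N^{-1}$

If $F$ is odd, then $\mathbb EF(\eta)=0$, so the theorem and (6) give $\nu_t(g(\varepsilon)F(Y))=O(N^{-1/2})$. If $F$ is even, each error in the proof of (6) is $N^{-1/2}$ times a combination of such odd averages, plus $O(N^{-1})$. Thus (6) holds with error $O(N^{-1})$ for even $F$.

Now repeat Section 5 with $F$ odd. Estimate (6) is applied only to the even polynomials $\partial_{cd}F(Y)$ and $Y_{cd}F(Y)$. The second-order Taylor term is $N^{-1/2}$ times a combination of odd averages, and the remainder is $O(N^{-1})$. Hence (10) holds with error $O(N^{-1})$. Induction over even degrees gives
$$
\nu(F(X))=\mathbb EF(\eta)+O(N^{-1})\qquad\text{for every even polynomial }F.
$$
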